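\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}

\begin{document}
\title{Trading Prior Weight for Dispersion in Dirichlet Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an $n$-stage two-armed bandit with independent Dirichlet process priors. Yu (2011a) showed that the maximum expected payoff cannot fall when the prior weight of an arm is lowered from $N$ to $M$. We show that this remains true if the prior mean distribution of the arm is also contracted towards its mean, and we determine how much contraction is allowed. The main results are (i) for every discount sequence, contraction by an explicit factor less than one is allowed; (ii) for nonincreasing discount sequences the optimal factor is $(M+n-1)/(N+n-1)$, and this factor can fail for other sequences; (iii) in the one-armed bandit with regular discounting, the excess of the break-even value over the prior mean decreases in the prior weight at an explicit rate. For Bernoulli arms this rate is optimal for each such discount sequence, which gives a sharp form of a theorem of Gittins and Wang (1992).

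{\bf Keywords:} break-even value; convex order; Dirichlet bandits; Gittins index; prior weight.

{\bf MSC 2020:} Primary 62L05, 62C10; Secondary 62L15, 60E15.
\end{abstract}

\section{Introduction}
In a two-armed bandit an experimenter divides $n$ successive trials between two sources of observations, choosing each source in the light of earlier outcomes (Berry and Fristedt 1985). The aim is to maximize $E\sum_{i=1}^n a_iZ_i$, where $Z_i$ is the $i$th outcome and $A_n=(a_1,\ldots,a_n)$ is a nonnegative discount sequence. We work with the nonparametric model of Clayton and Berry (1985) and Chattopadhyay (1994). Arm $i$ produces independent draws from an unknown distribution $P_i$, and $P_1,P_2$ are independent Dirichlet processes (Ferguson 1973) whose parameters $\alpha_1,\alpha_2$ have finite first moments. When $\alpha_1=MF$ with $F$ a probability distribution, $M$ is the {\it prior weight} and $F$ the {\it prior mean distribution} of arm 1. A two-point $F$ gives a Bernoulli arm with a beta prior. The maximum expected payoff, or value, is denoted by $W(\alpha_1,\alpha_2;A_n)$.

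Two kinds of uncertainty make an arm worth exploring: a dispersed $F$ and a small $M$. Yu (2011a) proved that the value is monotone in each. His main theorem states that
\begin{equation}\label{yu}
W(MF,\alpha_2;A_n)\geq W(NF,\alpha_2;A_n),\qquad 0<M<N.
\end{equation}
It settled a conjecture of Clayton and Berry (1985) and extended a result of Gittins and Wang (1992) on the Gittins index of a Bernoulli arm. Yu (2011b, 2017) obtained parallel results for exponential families. Related convex orderings are known for Dirichlet means (Letac and Piccioni 2018), for two-color P\'olya urns (Mele\c{s}teu, Pascu and Pascu 2022), and for posterior updates in exponential families (Bayraktar and Wang 2026). These comparisons give the direction of the effect of prior information. The closest result on its size that we know of is for normal arms: Yao (2006) showed by a scaling argument that the Gittins index minus the prior mean, divided by the prior standard deviation, increases with the prior variance.

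This paper measures the effect of prior weight in units of dispersion. Let $\mu$ be the mean of $F$, and for $c\geq0$ let $F^c$ be the law of $\mu+c(X-\mu)$, where $X\sim F$. We ask for which $c$
\begin{equation}\label{main}
W(MF^c,\alpha_2;A_n)\geq W(NF,\alpha_2;A_n),\qquad 0<M<N.
\end{equation}
The left side is nondecreasing in $c$, and $c=1$ is (\ref{yu}). Theorem~\ref{thm1} proves (\ref{main}) with an explicit $c<1$, under no assumptions beyond those of (\ref{yu}). As a consequence we identify all cases of equality in (\ref{yu}). Theorem~\ref{thm2} shows that for nonincreasing discount sequences, including uniform discounting, the best constant is
\begin{equation}\label{cn}
c_n=\frac{M+n-1}{N+n-1}.
\end{equation}
One might expect $c_n$ to work for all discount sequences, but Proposition~\ref{prop1} shows that it does not. Theorem~\ref{thm3} gives a bound on the break-even value that is adapted to the discount sequence and remains informative for an infinite horizon. It is optimal for Bernoulli arms.

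Our method is to fix an optimal strategy and differentiate its payoff with respect to the prior weight. The key step (Lemma~\ref{key}) bounds this derivative in terms of how strongly each observation influences the later use of the arm. It relies on two convexity results of Yu (2011a), quoted in Lemma~\ref{quoted}, but not on (\ref{yu}) itself.

We write $F\leq_{\rm st}\tilde F$, $F\leq_{\rm cx}\tilde F$ or $F\leq_{\rm icx}\tilde F$ when $\int\phi\,dF\leq\int\phi\,d\tilde F$ for all increasing, all convex, or all increasing convex $\phi$, respectively; see Shaked and Shanthikumar (2007). The same symbols compare two finite measures of equal mass. We also use Chebyshev's sum inequality: under any weighting, two nonincreasing sequences have nonnegative covariance.

\section{Prior weight versus dispersion}
Throughout, $0<M<N$, and $n\geq2$ except in inductions. Put $a=\sum_{i=1}^na_i$ and $A_n^j=(a_{j+1},\ldots,a_n)$. We drop $\alpha_2$ and $A_n$ from the notation when they are fixed. The following are Lemma~1 and Theorem~1 of Yu (2011a).

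\begin{lemma}\label{quoted}
For any $\alpha_2$ and $A_n$:

(i) if $\alpha$ is a finite measure with a finite first moment and $x,y\in\mathbf R$, then $W(\alpha+\rho\delta_x+(1-\rho)\delta_y)$ is convex in $\rho\in[0,1]$;

(ii) if $F\leq_{\rm icx}\tilde F$, both with finite means, then $W(MF)\leq W(M\tilde F)$.
\end{lemma}

The main result of this section strengthens (\ref{yu}) in its full generality.

\begin{theorem}\label{thm1}
For every $F$ with a finite mean, every $\alpha_2$ and every $A_n$, inequality (\ref{main}) holds whenever $c\geq\gamma_n$, where
$$\gamma_n=\left(\frac{M+n-1}{N+n-1}\right)^{n-1}\left(\frac{N+n-2}{M+n-2}\right)^{n-2}<1.$$
\end{theorem}

By Lemma~\ref{quoted}(ii) it follows that $W(N\tilde F)\leq W(MF)$ whenever $\tilde F^{\gamma_n}\leq_{\rm icx}F$. Thus the arm with the smaller weight can dominate even when its prior mean distribution is the less dispersed one. A second consequence concerns
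$$L(M)=W(MF)-W(\delta_\mu),$$
the advantage of the uncertain arm over a known arm with the same mean. It is nonnegative by Lemma~\ref{quoted}(ii).

\begin{corollary}\label{coro1}
If (\ref{main}) holds for some $c\in(0,1)$, then $L(N)\leq cL(M)$. In particular $L(N)\leq\gamma_nL(M)$, and equality holds in (\ref{yu}) if and only if $L(M)=0$.
\end{corollary}
\begin{proof}
The payoff of a strategy for $MF^c$ is $cV_1+(1-c)V_0$. Here $V_1$ is the payoff of the corresponding strategy for $MF$, and $V_0$ is its payoff if arm 1 always pays $\mu$. In the latter case the observations on arm 1 serve only as randomization, so $V_0\leq W(\delta_\mu)$. Hence $W(NF)\leq W(MF^c)\leq cW(MF)+(1-c)W(\delta_\mu)$.
\end{proof}

We now set up the proof of Theorem~\ref{thm1}. Let $X_1,X_2,\ldots$ and $Y_1,Y_2,\ldots$ be the successive outcomes of the two arms, and let $\theta$ and $\theta_2$ be the means of $P_1$ and $P_2$. For a strategy $\sigma$ define
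$$H=\sum_{i=1}^na_i\,1\{\sigma\mbox{ selects arm 1 at stage }i\}.$$
This is a function of $X_1,\ldots,X_{n-1}$ and the $Y$'s. When arm 1 has parameter $\alpha$, the expected payoff of $\sigma$ is
\begin{equation}\label{V}
V^\sigma(\alpha)=E[H\theta]+E[(a-H)\theta_2].
\end{equation}

Suppose that $\alpha=MF$ has finite support $S$. We let $\sigma$ treat the points of $S$ as labels, so that it can still be used after their masses or locations are changed. Conditioning on $\mathbf x=(X_1,\ldots,X_{n-1})$ writes (\ref{V}) as a finite sum of terms $\Pr(\mathbf x)\{h(\mathbf x)E[\theta|\mathbf x]+g(\mathbf x)\}$. The coefficients $h$ and $g$ do not depend on the masses or locations, and they are bounded uniformly in $\sigma$. Hence $V^\sigma$ is smooth in the (positive) masses and the locations, and $W=\sup_\sigma V^\sigma$ is locally Lipschitz. We write $\partial_x$ for the derivative with respect to the mass at $x$. Since $\theta=\sum_{y\in S}yP_1\{y\}$, the derivative of $V^\sigma$ with respect to the location of the atom $y$ is $E[HP_1\{y\}]$.

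The three quantities of interest are
\begin{align*}
G&=-\frac{d}{dt}V^\sigma(tF)\Big|_{t=M}=-\sum_{y\in S}F\{y\}\,\partial_yV^\sigma(\alpha),\\
D&=\frac{d}{dc}V^\sigma(MF^c)\Big|_{c=1}=E[H(\theta-\mu)],\\
d_k&=E[H(X_k-\theta)],\qquad k\geq1.
\end{align*}
Note that $d_k=0$ for $k\geq n$. The posterior mean of $\theta$ after $n-1$ observations is $(M\mu+\sum_{k<n}X_k)/(M+n-1)$, so $E[H\{M(\mu-\theta)+\sum_{k<n}(X_k-\theta)\}]=0$. That is,
\begin{equation}\label{sum}
\sum_{k=1}^{n-1}d_k=MD.
\end{equation}

Lemma~\ref{tangent} turns Lemma~\ref{quoted} into first-order conditions on optimal strategies.

\begin{lemma}\label{tangent}
Let $\alpha$ have finite support $S$, and let $x,y$ be distinct points of $S$.

(i) If $\sigma_x$ and $\sigma_y$ are optimal for $\alpha+\delta_x$ and $\alpha+\delta_y$ respectively, then
$$(\partial_x-\partial_y)V^{\sigma_x}(\alpha+\delta_x)\geq(\partial_x-\partial_y)V^{\sigma_y}(\alpha+\delta_y).$$

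(ii) If $\sigma$ is optimal for $\alpha$, then
$$(\partial_x-\partial_y)V^\sigma(\alpha)\geq\frac{x-y}{\alpha\{y\}}\,E[HP_1\{y\}].$$
\end{lemma}
\begin{proof}
(i) On the segment $\alpha+\rho\delta_x+(1-\rho)\delta_y$, $\rho\in[0,1]$, both $V^{\sigma_x}$ and $V^{\sigma_y}$ lie below $W$. By Lemma~\ref{quoted}(i) they lie below the chord joining the end values of $W$. The first meets this chord at $\rho=1$ and the second at $\rho=0$. Hence the slope of the chord is at most the left side and at least the right side.

(ii) For small $\epsilon>0$, take mass $\epsilon$ from $x$ and merge it with the atom at $y$, placing the merged atom at the barycenter $y+\epsilon(x-y)/(\alpha\{y\}+\epsilon)$. The resulting measure satisfies $\alpha_\epsilon\leq_{\rm cx}\alpha$. By Lemma~\ref{quoted}(ii),
$$V^\sigma(\alpha_\epsilon)\leq W(\alpha_\epsilon)\leq W(\alpha)=V^\sigma(\alpha).$$
Differentiating at $\epsilon=0$ gives $(\partial_y-\partial_x)V^\sigma(\alpha)+(x-y)E[HP_1\{y\}]/\alpha\{y\}\leq0$.
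\end{proof}

The next lemma underlies all three theorems. We write $d^+=\max(d,0)$.

\begin{lemma}\label{key}
If $F$ has finite support and $\sigma$ is optimal for $(MF,\alpha_2;A_n)$, then
$$G\geq\sum_{k=1}^{n-1}\frac{d_k^+}{(M+k-1)(M+k)}.$$
\end{lemma}
\begin{proof}
We argue by induction on $n$. For $n=1$ both sides vanish. Let $n\geq2$ and $\alpha=MF$.

Suppose $\sigma$ begins with arm 2. Its continuation is optimal for almost every $Y_1$. Both $G$ and $d_k$ are the averages over $Y_1$ of the corresponding quantities for the continuation. The claim follows from the induction hypothesis and the convexity of $d\mapsto d^+$.

Suppose $\sigma$ begins with arm 1, and let $\sigma_x$ be its continuation after $X_1=x$. Every $x\in S$ has positive probability, so $\sigma_x$ is optimal for $(\alpha+\delta_x,\alpha_2;A_n^1)$. Let $G(x)$ and $d_k(x)$ refer to this continuation, whose prior weight is $M+1$ and whose prior mean distribution is $F_x=(MF+\delta_x)/(M+1)$. We have
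$$V^\sigma(tF)=a_1\mu+\sum_xF\{x\}V^{\sigma_x}(tF+\delta_x).$$
Differentiating in $t$ and using $F=F_x+(F-\delta_x)/(M+1)$, we obtain
\begin{equation}\label{rec}
G=\sum_xF\{x\}G(x)+\frac{C}{M+1},
\end{equation}
where
$$C=\sum_{x,y}F\{x\}F\{y\}\,(\partial_x-\partial_y)V^{\sigma_x}(\alpha+\delta_x).$$
Pairing the terms $(x,y)$ and $(y,x)$, Lemma~\ref{tangent}(i) gives $C\geq0$. Next apply Lemma~\ref{tangent}(ii) to $\alpha+\delta_x$, which has mass $MF\{y\}$ at each $y\neq x$. This gives
\begin{align*}
C&\geq\frac1M\sum_xF\{x\}\sum_y(x-y)\,E[(H-a_1)P_1\{y\}\,|\,X_1=x]\\
&=\frac1ME[(H-a_1)(X_1-\theta)]=\frac{d_1}M.
\end{align*}
Thus $C\geq d_1^+/M$, which accounts for the term $k=1$. Finally, $E(X_{k+1}-\theta)=0$ implies $d_{k+1}=\sum_xF\{x\}d_k(x)$. The induction hypothesis therefore yields
$$\sum_xF\{x\}G(x)\geq\sum_{k=1}^{n-2}\frac{d_{k+1}^+}{(M+k)(M+k+1)}.$$
Substituting both bounds in (\ref{rec}) completes the induction.
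\end{proof}

The decomposition (\ref{rec}), together with $C\geq0$, is an infinitesimal version of Yu's proof of (\ref{yu}). The additional ingredient is the bound $C\geq d_1/M$. It remains to integrate in the prior weight and to remove the restriction on the support.

\begin{lemma}\label{integrate}
Fix $\alpha_2$, $A_n$ and a continuous function $\kappa$ on $[M,N]$. Suppose that for each $t\in[M,N]$ and each finitely supported $F$, some optimal strategy for $(tF,\alpha_2;A_n)$ satisfies $G\geq\kappa(t)D$. Then (\ref{main}) holds with $c=\exp\{-\int_M^N\kappa(t)\,dt\}$ for every $F$ with a finite mean.
\end{lemma}
\begin{proof}
(i) Let $F$ have finite support. Put $c(t)=\exp\{-\int_t^N\kappa\}$ and $w(t)=W(tF^{c(t)})$, a Lipschitz function on $[M,N]$. Let $t$ be an interior point at which $w$ is differentiable, and let $\sigma$ be the strategy that the hypothesis provides for $tF^{c(t)}$. The smooth function $s\mapsto V^\sigma(sF^{c(s)})$ lies below $w$ and equals it at $s=t$. Hence $w'(t)=-G+\kappa(t)D\leq0$, and so $w(M)\geq w(N)$.

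(ii) Let $F$ have a finite mean, let $X\sim F$, and fix $\epsilon>0$. Choose a partition of $\mathbf R$ into finitely many intervals such that $q(X)$, the conditional mean of $X$ given its interval, satisfies $E|X-q(X)|\leq\epsilon$. The law $\hat F$ of $q(X)$ has finite support and $\hat F\leq_{\rm cx}F$.

Modify the bandit $(NF,\alpha_2;A_n)$ so that an observation $X_k$ pays $q(X_k)$. The expected payoff of any strategy changes by at most $aE\int|x-q(x)|\,dP_1(x)\leq a\epsilon$. Given $X_1,\ldots,X_k$, the law of $q(X_{k+1})$ is $(N\hat F+\sum_{i\leq k}\delta_{q(X_i)})/(N+k)$. By backward induction, the modified bandit therefore has value $W(N\hat F)$. Using Lemma~\ref{quoted}(ii) and step (i),
$$W(MF^c)\geq W(M\hat F^c)\geq W(N\hat F)\geq W(NF)-a\epsilon.$$
Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{key} and (\ref{sum}), applied at prior weight $t$, every optimal strategy satisfies
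$$G\geq\frac{\sum_{k<n}d_k^+}{(t+n-2)(t+n-1)}\geq\kappa(t)D,$$
where
$$\kappa(t)=\frac{t}{(t+n-2)(t+n-1)}=\frac{n-1}{t+n-1}-\frac{n-2}{t+n-2}>0.$$
Since $\exp\{-\int_M^N\kappa\}=\gamma_n$, Lemma~\ref{integrate} gives the result.
\end{proof}

\section{The optimal contraction}
The proof of Theorem~\ref{thm1} allows the sum (\ref{sum}) to be concentrated on its last term. In the usual bandit problems, however, early observations have at least as much influence as late ones, and this leads to the optimal constant.

Call $A_n$ {\it regular} if its tail sums $b_j=\sum_{i\geq j}a_i$ satisfy $b_{j+1}^2\geq b_jb_{j+2}$ for all $j$. Let $A_n$ be regular with positive terms, and let arm 2 be known, $\alpha_2=\delta_\lambda$. We recall the following facts (Berry and Fristedt 1979; 1985, Chapter 5). The bandit is an optimal stopping problem: once arm 2 is optimal, it remains so. There is a {\it break-even value} $\Lambda(\alpha;A_n)$ such that arm 1 is optimal initially exactly when $\lambda\leq\Lambda$, and arm 2 exactly when $\lambda\geq\Lambda$. It is the smallest $\lambda$ with $W(\alpha,\delta_\lambda;A_n)\leq a\lambda$, and
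\begin{equation}\label{ratio}
\Lambda(\alpha;A_n)=\max_T\frac{E[H\theta]}{E[H]},\qquad H=a_1+\cdots+a_T,
\end{equation}
the maximum being over stopping times $1\leq T\leq n$. By Lemma~\ref{quoted}(ii), $\Lambda(MF;A_n)$ is nondecreasing in $F$ with respect to $\leq_{\rm icx}$.

\begin{theorem}\label{thm2}
Let $F$ have a finite mean and let $c_n$ be given by (\ref{cn}).

(i) Suppose that $A_n$ is nonincreasing, or that arm 2 is known and $A_n$ is regular with positive terms. Then (\ref{main}) holds for all $c\geq c_n$.

(ii) Suppose that $F$ is nondegenerate with support bounded below, and that $a_n>0$. If $0\leq c<c_n$, then (\ref{main}) fails for some known arm 2.
\end{theorem}

Part (ii) shows that $c_n$ is optimal for each such $F$ and $A_n$ separately. Corollary~\ref{coro1} and the identity $\Lambda(MF^c;A_n)-\mu=c\{\Lambda(MF;A_n)-\mu\}$ give the following.

\begin{corollary}\label{coro2}
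If $A_n$ is nonincreasing, then $(M+n-1)L(M)$ is nonincreasing in $M$. If $A_n$ is regular with positive terms, then $(M+n-1)\{\Lambda(MF;A_n)-\mu\}$ is nonincreasing in $M$.
\end{corollary}

To prove Theorem~\ref{thm2} we need to order the $d_k$.

\begin{lemma}\label{swap}
Under either assumption of Theorem~\ref{thm2}(i), some optimal strategy satisfies $d_1\geq d_2\geq\cdots\geq d_{n-1}$.
\end{lemma}
\begin{proof}
We first find an optimal strategy that is {\it monotone}. By this we mean that its choice depends only on the stage and the two posterior parameters, and that a choice of arm 1 is preserved when the parameter of arm 1 increases in $\leq_{\rm st}$ with its mass fixed.

In the one-armed case, select arm 1 as long as its current break-even value exceeds $\lambda$. For nonincreasing $A_n$, let $\Delta(\alpha_1,\alpha_2;A_n)$ be the best payoff starting with arm 1 minus the best payoff starting with arm 2. Let $\mu_i$ be the prior mean of arm $i$, and put $\Delta^-=(-\Delta)^+$. Comparing the two orders of pulling each arm once gives the recursion of Berry (1972),
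\begin{align*}
\Delta(\alpha_1,\alpha_2;A_n)={}&(a_1-a_2)(\mu_1-\mu_2)+E\Delta^+(\alpha_1+\delta_{X_1},\alpha_2;A_n^1)\\
&-E\Delta^-(\alpha_1,\alpha_2+\delta_{Y_1};A_n^1),
\end{align*}
with $\Delta=a_1(\mu_1-\mu_2)$ when $n=1$. If $\alpha_1\leq_{\rm st}\tilde\alpha_1$, the first observations can be coupled so that $X_1\leq\tilde X_1$, and then $\alpha_1+\delta_{X_1}\leq_{\rm st}\tilde\alpha_1+\delta_{\tilde X_1}$. By induction, $\Delta$ is nondecreasing in $\alpha_1$ with respect to $\leq_{\rm st}$. Selecting arm 1 exactly when $\Delta\geq0$ is therefore optimal and monotone.

Now fix $k$ and outcomes with $X_k>X_{k+1}$. Run the strategy on these outcomes, and again with $X_k$ and $X_{k+1}$ interchanged, marking the second run by a prime. Let $R_i$ be the number of pulls of arm 1 in the first $i$ stages. If $R_i=R_i'$, the two runs have the same posterior for arm 2. Their posteriors for arm 1 also agree, unless $R_i=k$, in which case the unprimed one is stochastically larger. By monotonicity and induction on $i$, we get $R_i\geq R_i'$ for all $i$.

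It follows that $H\geq H'$. For nonincreasing $A_n$ this is because $H=\sum_i(a_i-a_{i+1})R_i$, with $a_{n+1}=0$. In the one-armed case it is because $H=a_1+\cdots+a_{R_n}$. By exchangeability,
$$d_k-d_{k+1}=E[(H-H')(X_k-X_{k+1});\,X_k>X_{k+1}]\geq0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) At prior weight $t$, the coefficients $w_k=1/\{(t+k-1)(t+k)\}$ decrease in $k$, and
\begin{equation}\label{wsum}
\sum_{k=1}^jw_k=\frac{j}{t(t+j)}.
\end{equation}
For finitely supported $F$ and the strategy of Lemma~\ref{swap}, we combine Lemma~\ref{key}, Chebyshev's inequality and (\ref{sum}) to get
$$G\geq\sum_{k<n}w_kd_k\geq\frac1{t(t+n-1)}\sum_{k<n}d_k=\frac{D}{t+n-1}.$$
Lemma~\ref{integrate}, with $\kappa(t)=1/(t+n-1)$, gives (\ref{main}) for $c=c_n$.

(ii) We may take $\mu=0$. Let $\ell<0$ be the lower end of the support of $F$, and put $\lambda=c\ell(n-1)/(M+n-1)$. Under $MF^c$, the posterior mean after at most $n-1$ observations is never below $\lambda$. So it is optimal to use arm 1 throughout, and $W(MF^c,\delta_\lambda;A_n)=0$.

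Under $NF$, use arm 1 for $n-1$ stages and then choose the better arm. The payoff is $a_nE\max(p,\lambda)$, where $p=\sum_{k<n}X_k/(N+n-1)$ has mean zero. Since $c<c_n$, we have $\ell(n-1)/(N+n-1)<\lambda$, and hence $\Pr(p<\lambda)>0$. Thus $W(NF,\delta_\lambda;A_n)>0$.
\end{proof}

The assumptions in Theorem~\ref{thm2}(i) cannot simply be dropped.

\begin{proposition}\label{prop1}
Let $A_3=(1,0,1)$ and $179\leq M<N$. There are a three-point $F$ and a three-point $\alpha_2$ for which (\ref{main}) fails with $c=c_3$.
\end{proposition}
\begin{proof}
Let $Q$ put masses $0.7,\ 0.25,\ 0.05$ at $1,\ -1,\ -9$, so that its mean is zero. Let $Z$ take the values $1.2,\ -1.2,\ -9.05$ with probabilities $0.045,\ 0.075,\ 0.88$, so that $EZ=-8$. Take $\alpha_2$ to be the law of $2Z+8$, with prior weight 1. The posterior mean of arm 2 after one observation is then distributed as $Z$.

We compute $w(t)=W(tQ^{t+2},\alpha_2;A_3)$ for $r=1/(t+1)\leq1/180$. Write the outcomes of arm 1 as $(t+2)X_k$, where the $X_k$ are sampled under the parameter $tQ$. The posterior means after one and two observations are $(1+r)X_1$ and $X_1+X_2$. Starting with arm 2 yields at most $-8+(1+r)+EY_1^+<0$, so it is optimal to start with arm 1.

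Given $X_1=x$, the best expected payoff at stage 3 exceeds $(1+r)x$ by $E[(-8-x-X_2)^+|X_1=x]$ if arm 1 is used at stage 2, and by $E(Z-(1+r)x)^+$ if arm 2 is used. These amounts are as follows.
$$\begin{array}{r|cc}
x&\mbox{arm 1}&\mbox{arm 2}\\\hline
1&0&0.009-0.045r\\
-1&0.1-0.1r&0.099+0.045r\\
-9&1+9r&1.044+1.08r
\end{array}$$
For $r\leq1/180$ the row maxima are attained by arms 2, 1 and 2, respectively. Averaging over $Q$ gives $w(t)=0.0835-0.0025/(t+1)$, so $w(M)<w(N)$. With $F=Q^{N+2}$ we have $F^{c_3}=Q^{M+2}$, and (\ref{main}) fails.
\end{proof}

{\bf Remark 1.} The smallest constant that works for all discount sequences lies between $c_n$ and $\gamma_n$. We do not know its value for $n\geq3$. The formula for $\kappa$ in the proof of Theorem~\ref{thm1} shows that $c_n\leq\gamma_n\leq c_n^{M/(M+n-2)}$. Thus $\gamma_2=c_2$, and $\log\gamma_n/\log c_n$ is close to one when $M$ is large compared with $n$.

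\section{Break-even monotonicity}
Corollary~\ref{coro2} sees the discount sequence only through $n$, and as $n\to\infty$ it reduces to plain monotonicity. For the break-even value one can do better. Define
$$\Omega(M)=\sum_{j=1}^{n-1}a_{j+1}\,\frac{j}{M+j}.$$
This function is strictly decreasing, and $\Omega(N)/\Omega(M)\leq c_n$.

\begin{theorem}\label{thm3}
Let $A_n$ be regular with positive terms, and let $F$ have finite mean $\mu$. Then
\begin{equation}\label{rate}
\Lambda(NF;A_n)-\mu\leq\left(\frac{\Omega(N)}{\Omega(M)}\right)^{\eta}\{\Lambda(MF;A_n)-\mu\},
\end{equation}
where $\eta=1$ if $F$ has two support points, and $\eta=\min\{1,\,(N+2)/(N^2+N)\}$ in general. For each $A_n$, $M$ and $N$, the factor $\Omega(N)/\Omega(M)$ cannot be replaced by a smaller one that is valid for all two-point $F$.
\end{theorem}

The bound is thus optimal over Bernoulli arms for all weights, and optimal over all $F$ when $N\leq\sqrt2$.

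\begin{proof}
We may take $\mu=0$. Assume first that $F$ has finite support. Fix $t\in[M,N]$ and put $\lambda=\Lambda(tF;A_n)\geq0$. Let $T$ be the first $j\geq1$ such that $j=n$ or $\Lambda(tF+\sum_{k\leq j}\delta_{X_k};A_n^j)\leq\lambda$. Pulling arm 1 exactly $T$ times, and arm 2 afterwards, is optimal for $(tF,\delta_\lambda;A_n)$. This strategy attains the maximum in (\ref{ratio}), so $D=\lambda E[H]$. Our aim is to show that
\begin{equation}\label{aim}
G\geq\eta\,\kappa(t)D,\qquad\mbox{where }\kappa(t)=-\Omega'(t)/\Omega(t).
\end{equation}

(i) {\it Properties of $T$.} For $1\leq k\leq j<n$ define
$$x_{kj}=E[X_k;\,T>j],\qquad\bar x_j=\frac1j\sum_{k\leq j}x_{kj},\qquad\omega_j=\frac j{t+j}.$$
The interchange argument of Lemma~\ref{swap}, with $1\{T>j\}$ in place of $H$, gives $x_{1j}\geq\cdots\geq x_{jj}$. Moreover $x_{kj}\geq0$. To see this, generate each $X_k$ from its predictive distribution by the quantile transform of an independent uniform variable. Then $X_k$ and $1\{T>j\}$ are nondecreasing functions of these uniforms, so their covariance is nonnegative (Harris 1960).

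Next, suppose that $j^{-1}\sum_{k\leq j}\delta_{X_k}\leq_{\rm icx}F$. Then
$$\Lambda\Big(tF+\sum_{k\leq j}\delta_{X_k};A_n^j\Big)\leq\Lambda((t+j)F;A_n^j)\leq\Lambda(tF;A_n^j)\leq\lambda,$$
and so $T\leq j$. The second inequality follows from Corollary~\ref{coro2} (it is trivial for $j=n-1$). The third holds because arm 2 is optimal initially in $(tF,\delta_\lambda;A_n)$ and therefore remains optimal after $j$ pulls of arm 2.

Taking $j=1$ shows that $X_1>0$ on $\{T>1\}$. Hence {\it $x_{1j}$ is nonincreasing in $j$.} If $F$ has two support points, the condition above holds whenever $\sum_{k\leq j}X_k\leq0$, so this sum is positive on $\{T>j\}$. In that case {\it $\bar x_j$ is also nonincreasing}, since
$$\bar x_{j+1}\leq\frac1j\sum_{k\leq j}x_{k,j+1}=E\Big[\frac1j\sum_{k\leq j}X_k;\,T>j+1\Big]\leq\bar x_j.$$

(ii) {\it Proof of (\ref{aim}).} We have $H=\sum_{j=0}^{n-1}a_{j+1}1\{T>j\}$ and $E[\theta;\,T>j]=\omega_j\bar x_j$. Therefore
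$$D=\sum_{j=1}^{n-1}a_{j+1}\omega_j\bar x_j,\qquad d_k=\sum_{j=k}^{n-1}a_{j+1}(x_{kj}-\omega_j\bar x_j).$$
With $w_k$ as in (\ref{wsum}), summation by parts gives
\begin{align*}
\sum_{k\leq j}w_k(x_{kj}-\omega_j\bar x_j)&=\frac{\omega_j\bar x_j}{t+j}+\sum_{m<j}(x_{mj}-x_{m+1,j})\frac{m(j-m)}{t(t+m)(t+j)}\\
&\geq\frac{\omega_j\bar x_j}{t+j}+\frac{\omega_j(x_{1j}-\bar x_j)}{t(t+1)}.
\end{align*}
Here we used $m/(t+m)\geq1/(t+1)$ and $\sum_{m<j}(x_{mj}-x_{m+1,j})(j-m)=j(x_{1j}-\bar x_j)$. Lemma~\ref{key} now yields
\begin{equation}\label{lower}
G\geq\sum_{j=1}^{n-1}a_{j+1}\omega_j\left\{\frac{\bar x_j}{t+j}+\frac{x_{1j}-\bar x_j}{t(t+1)}\right\}.
\end{equation}

If $F$ has two support points, put $y_j=\bar x_j$; otherwise put $y_j=x_{1j}$. By step (i), $y_j$ is nonincreasing and $y_j\geq\bar x_j$. We claim that the expression in braces in (\ref{lower}) is at least $\eta y_j/(t+j)$. In the two-point case this is immediate. In general it holds because $\bar x_j\geq0$, $x_{11}=\bar x_1$, and $1/\{t(t+1)\}\geq\eta/(t+j)$ for $j\geq2$ and $t\leq N$.

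Under the weights $a_{j+1}\omega_j$, the average of $1/(t+j)$ is $\kappa(t)$. Chebyshev's inequality therefore gives
$$G\geq\eta\sum_ja_{j+1}\omega_j\frac{y_j}{t+j}\geq\eta\,\kappa(t)\sum_ja_{j+1}\omega_jy_j\geq\eta\,\kappa(t)D.$$

(iii) {\it Integration.} By (\ref{ratio}), $s\mapsto\Lambda(sF;A_n)$ is the maximum of finitely many smooth functions. The one belonging to $T$ attains the maximum at $s=t$. Its derivative there is $-G/E[H]$, which is at most $-\eta\kappa(t)\lambda$ by (\ref{aim}). Hence $\Lambda(tF;A_n)/\Omega(t)^\eta$ has a nonpositive derivative almost everywhere on $[M,N]$. Since it is Lipschitz, (\ref{rate}) follows.

For general $F$, take $\hat F$ as in the proof of Lemma~\ref{integrate}. Since $E[H]\geq a_1$ in (\ref{ratio}), that argument gives
$$\Lambda(t\hat F;A_n)\leq\Lambda(tF;A_n)\leq\Lambda(t\hat F;A_n)+a\epsilon/a_1.$$
Letting $\epsilon\to0$ extends (\ref{rate}) to $F$.

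(iv) {\it Optimality.} Let $F$ be Bernoulli with mean $\mu=1-\epsilon$. After $j$ observations the posterior mean exceeds $\mu$ by at most $\epsilon\omega_j$, with equality if no failure has occurred. For any stopping time $T$, put $u_j=\Pr(T>j)$. The ratio in (\ref{ratio}) then exceeds $\mu$ by at most
$$\epsilon\,\frac{\sum_{j=0}^{n-1}a_{j+1}u_j\omega_j}{\sum_{j=0}^{n-1}a_{j+1}u_j}\leq\frac{\epsilon\,\Omega(t)}a,$$
because $u_j$ is nonincreasing and $\omega_j$ is increasing. Stopping at the first failure attains the left side, and for this rule $u_j\to1$ as $\epsilon\to0$. Hence $\{\Lambda(tF;A_n)-\mu\}/\epsilon\to\Omega(t)/a$ for every $t>0$. Taking $t=M$ and $t=N$ proves the last assertion.
\end{proof}

Truncated geometric sequences are regular. By (\ref{ratio}), their break-even values converge to the Gittins index as $n\to\infty$, so (\ref{rate}) passes to the limit. The index exceeds $\mu$ when $F$ is nondegenerate, as one sees by taking a second observation exactly when $X_1>\mu$. We obtain the following.

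\begin{corollary}\label{coro3}
Let $\nu(MF)$ be the Gittins index for discount factor $\beta\in(0,1)$. For every nondegenerate $F$ with a finite mean, $\nu(MF)$ is strictly decreasing in $M$. For a Bernoulli arm with a ${\rm Beta}(M\mu,M(1-\mu))$ prior, the ratio
$$\frac{\nu(MF)-\mu}{\sum_{j\geq1}\beta^j\,j/(M+j)}$$
is nonincreasing in $M$.
\end{corollary}

Gittins and Wang (1992) proved that the numerator, which they call the learning component of the index, is monotone in $M$.

{\bf Remark 2.} We have not been able to decide whether $\eta=1$ is valid for all $F$ and all weights. The obstacle is that, with three or more support points, our proof that the sample mean stays above $\mu$ until time $T$ no longer applies. We also note that our results compare the values of different bandits. They do not resolve the conjecture of Berry (1972) that, of two Bernoulli arms with equal prior means, the one with smaller prior weight is an optimal first choice under uniform discounting.

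\end{document}
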